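\documentclass[11pt]{article}
\usepackage[a4paper,margin=1.05in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title{The optimal uniform bound and the large-time limit for the analyticity radius of KdV on the real line}
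\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a KdV solution on the line whose initial datum has large analytic norm $N$ keeps a radius of analyticity of order $N^{-1/2}$ for all time. This improves the bound $N^{-2/3}$ of Wang and Zeng, and the exponent is optimal. To leading order our lower bound is $\frac\pi2(\sup q_0-\inf q_0)^{-1/2}$, and the constant $\frac\pi2$ is optimal too. We also prove that the radius converges as $|t|\to\infty$, and we compute the limit from the conserved quantities. No smallness or weighted decay is assumed.
\end{abstract}

\section{Introduction}

We study real-valued solutions of the Korteweg--de Vries (KdV) equation
\begin{equation}\label{kdv}
 \partial_tq+\partial_x^3q-6q\partial_xq=0,\qquad q(0,x)=q_0(x),\qquad (t,x)\in\R^2.
\end{equation}
For $q_0\in H^\infty:=\bigcap_mH^m(\R)$ the solution is global, and each of its Sobolev norms is bounded in time \cite{BS}. Its analyticity is measured by
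\[
 \norm f_{G^\sigma}:=\norm{e^{\sigma|D|}f}_2,\qquad
 \sigma_q(t):=\sup\{\sigma\geq0:q(t)\in G^\sigma\}.
\]
Elements of $G^\sigma$ are holomorphic in the strip $S_\sigma=\{|\im z|<\sigma\}$. Given $q_0\in G^{\sigma_0}$ of norm $N$, one asks how small $\sigma_q(t)$ can become, and how it behaves as $|t|\to\infty$.

Kato--Masuda \cite{KM} showed that the radius never vanishes. Lower bounds decaying like powers of $|t|$ were obtained in \cite{BGK,SdS,Tes,HW}. On the torus, a bound independent of time is due to Kappeler--P\"oschel \cite{KP}. On the line such a bound was found only recently, by Wang--Zeng \cite{WZ}. They sum the KdV Hamiltonians $\cH_m$ into the conserved energy
\begin{equation}\label{energy}
 \cE_y(q)=\sum_{m\geq0}a_m(y)\cH_m(q),\qquad a_m(y)=\frac{(2y)^{2m}}{(2m)!},
\end{equation}
and prove that it is coercive when $y^{3/2}\norm q_{G^y}$ is small. This smallness condition is the source of their exponent $2/3$ in Table~\ref{tab}.

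\begin{table}[ht]
\centering\small
\begin{tabular}{lll}
\toprule
\textbf{Work}&\textbf{Lower bound}&\textbf{Method}\\
\midrule
Bona--Gruji\'c--Kalisch \cite{BGK}&$c|t|^{-12}$&Analytic Bourgain spaces\\
Selberg--da Silva \cite{SdS}, Tesfahun \cite{Tes}&$c|t|^{-4/3-\eps}$, $c|t|^{-4/3}$&Approximate conservation\\
Huang--Wang \cite{HW}&$c|t|^{-1/4}$&Modified energies\\
Wang--Zeng \cite{WZ}&$c_{\sigma_0}(1+N)^{-2/3}$&Summed Hamiltonians\\
Theorem~\ref{thm1}&$c_{\sigma_0}(1+N)^{-1/2}$, optimal&Reflectionless limits\\
\bottomrule
\end{tabular}
\caption{Lower bounds for $\sigma_q(t)$ on the line.}\label{tab}
\end{table}

Our first result gives the optimal dependence on the datum. Write $\osc f=\sup_\R f-\inf_\R f$.

\begin{theorem}\label{thm1}
For every $\eps\in(0,1]$ there is a constant $C_\eps$ with the following property. Let $\sigma_0>0$, let $q_0\in G^{\sigma_0}$ be real, put $N=\norm{q_0}_{G^{\sigma_0}}$, and define $\rho$ by
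\begin{equation}\label{rho}
 \frac1\rho=(1+\eps)\frac2\pi\sqrt{\osc q_0}+\frac{C_\eps}{\sigma_0}\bigl(1+\sigma_0^{3/2}N\bigr)^{2/5}.
\end{equation}
Then $q\in C(\R;G^\rho)$ and $\sup_t\norm{q(t)}_{G^\rho}\leq C_\eps N$. Moreover, for an absolute constant $c>0$,
\begin{equation}\label{half}
 \sup_{t\in\R}\norm{q(t)}_{G^{\rho_1}}\leq2\norm{q_0}_{G^{\rho_1}},\qquad
 \rho_1=c\,\sigma_0\bigl(1+\sigma_0^{3/2}N\bigr)^{-1/2}.
\end{equation}
\end{theorem}

Our second result determines the radius at infinite time. It involves two conserved numbers. Let $\sigma_*(q)\in[0,\infty]$ be the radius of convergence of the power series \eqref{energy} in $y$. Let $\kappa(q)$ be the least $\kappa\geq0$ such that $L_q:=-\partial_x^2+q\geq-\kappa^2$.

\begin{theorem}\label{thm2}
Let $q_0\in H^\infty$ be real, $\sigma_*=\sigma_*(q_0)$ and $\kappa=\kappa(q_0)$. For every $t$ we have $\sigma_q(t)\leq\sigma_*$, and $q(t)$ extends meromorphically to $S_{\sigma_*}$. Furthermore, with $\pi/0=\infty$,
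\begin{equation}\label{limit}
 \lim_{|t|\to\infty}\sigma_q(t)=\min\Bigl\{\sigma_*,\frac\pi{2\kappa}\Bigr\},
\end{equation}
and $\limsup_{|t|\to\infty}\norm{q(t)}_{G^\rho}<\infty$ for every positive $\rho$ smaller than this limit.
\end{theorem}

\begin{remark}
If $q_0\in G^{\sigma_0}$, then $\sigma_*\geq\sigma_0$. Thus only the fastest soliton can cause a permanent loss of width. When $\kappa\leq\pi/(2\sigma_0)$, for instance when $q_0\geq0$, the limit is at least $\sigma_0$ however large the datum is.

Section~\ref{sec-sharp} shows that neither the constant $2/\pi$ in \eqref{rho} nor the exponent $1/2$ in \eqref{half} can be lowered. If the bound is expressed through $N$ alone, we determine the best leading constant only up to a factor $2^{1/4}$. For small $\sigma_0^{3/2}N$, it is shown in \cite{WZ} that no width is lost at any time; Theorem~\ref{thm1} does not contain that statement.
\end{remark}

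A main step towards \eqref{limit} is Theorem~\ref{thm-local}: as $|t|\to\infty$, every local limit of translates of an $H^\infty$ solution is zero or a single soliton. For data with sufficient spatial decay this follows from inverse scattering \cite{ES,GT}. An $H^\infty$ potential need not have classical scattering data, and it may have infinitely many eigenvalues or embedded singular spectrum. Our theorem is closer to Remling's theorem on limit points of the shift \cite{Re1}. Kotani \cite{Ko} proved a version of the latter for the KdV flow on a special class of data; see also the discussion in \cite{Re2}.

The proofs run as follows. We first show that the Hamiltonians control the $G^y$ norm whenever $q$ is bounded in a wider strip. So the task is to locate the singularities of $q(t)$. We write $q=-2\partial_x^2\log\tau$ and bound $\tau$ in complex discs using only the bottom of the spectrum and the modulus of the reflection coefficient, both of which are conserved. The functions $\tau$ then form a normal family, and by Hurwitz's theorem it suffices to study local limits of the solution. Both for large data and for large time, these limits turn out to be reflectionless, and for reflectionless potentials the sharp strip can be computed.

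Section~\ref{sec-energy} treats the energy and Section~\ref{sec-tau} the function $\tau$. Theorems~\ref{thm1} and~\ref{thm2} are proved in Sections~\ref{sec-strip} and~\ref{sec-time}. All potentials are real on $\R$, and $D_r=\{z\in\C:|z|<r\}$.

\section{Conserved energy for large data}\label{sec-energy}

\subsection{The Hamiltonians}

We use the normalization of \cite[Section~2.1]{WZ}:
\[
 p_1=q,\qquad p_{j+1}=\partial_xp_j-\sum_{a+b=j}p_ap_b,\qquad
 \cH_m(q)=\frac{(-1)^{m+1}}2\int_\R p_{2m+3}\dd x,
\]
where total derivatives are discarded. It is classical that each $p_{2j}$ is a total derivative, and that $\cH_m$ is conserved by \eqref{kdv} and has quadratic part $\frac12\norm{\partial_x^mq}_2^2$. Put
\[
 E_y(q)=\sum_{m\geq0}a_m(y)|\cH_m(q)|,\qquad
 Q_y(q)=\sum_{m\geq0}a_m(y)\norm{\partial_x^mq}_2^2.
\]
Then $E_y<\infty$ for $y<\sigma_*$, and $Q_y\leq\norm q_{G^y}^2\leq2Q_y$. If $Q_y<\infty$, then $Q_y=\norm{q(\cdot\pm iy)}_2^2$.

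\subsection{Coercivity without smallness}

Part (i) below is a variant of the estimates of \cite{WZ} in which a supremum norm replaces the $G^y$ norm. Part (ii) removes the smallness. The proof uses Simon's $A$-function \cite{Si}.

\begin{proposition}\label{prop-energy}
Let $q\in H^\infty$ extend holomorphically to $S_r$ with $|q|\leq B$, and let $0<y<r$.
\begin{enumerate}
\item[(i)] If $Q_y<\infty$, then $\sigma_*\geq y$, $E_{y/2}\leq Q_y\cosh(4y\sqrt B)$, and
\begin{equation}\label{compare}
 |2\cE_s-Q_s|\leq\bigl(\cosh(4s\sqrt B)-1\bigr)Q_s,\qquad 0<s<y.
\end{equation}
\item[(ii)] If $r\leq\sigma_*$, then $Q_y\leq C(r,B)E_y$.
\end{enumerate}
In particular, $q\in G^\sigma$ implies $\sigma_*(q)\geq\sigma$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} We represent the terms of degree at least three in \eqref{energy}. Write $(f*g)(x,\alpha)=\int_0^\alpha f(x,\beta)g(x,\alpha-\beta)\dd\beta$, with integration along the segment. For $x,x+\alpha\in S_r$ consider
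\begin{equation}\label{Aeq}
 A(x,\alpha)=q(x+\alpha)-\int_0^\alpha(A*A)(x+\alpha-\beta,\beta)\dd\beta.
\end{equation}
We solve it by $A=\sum_{n\geq0}A_n$, where $A_n$ has degree $n+1$ in $q$. Induction and the Catalan recursion $\Cat_n=\sum_{a+b=n-1}\Cat_a\Cat_b$ give
\[
 A_n(x,\alpha)=\alpha^{2n}\int_{[0,1]^{n+1}}\prod_{j=0}^nq(x+s_j\alpha)\dd\mu_n(s),
\]
where $\mu_n$ is a fixed measure of total variation at most $\Cat_n/(2n)!$. Hence $A$ is holomorphic and $|A|\leq B\cosh(2|\alpha|\sqrt B)$. It satisfies $A_\alpha=A_x-A*A$, so $\partial_\alpha^{j-1}A(x,0)=p_j(x)$.

Let $\equiv$ denote equality of Taylor coefficients in $\alpha$ modulo total derivatives of differential polynomials. Since $2A*A_x=\partial_x(A*A)$,
\begin{equation}\label{equiv}
 -A_{\alpha\alpha}\equiv\partial_\alpha(A*A)=qA+A*A_\alpha\equiv qA-A*A*A.
\end{equation}
The terms of degree at least three on the right add up to $G=q(A-A_0)-A*A*A$. The part of $G$ of degree $n+2$ has the same form as $A_n$, with $n+2$ factors and a measure of total variation at most
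\[
 \frac1{(2n)!}\Bigl(\Cat_n+\sum_{a+b+c=n-1}\Cat_a\Cat_b\Cat_c\Bigr)=\frac{\Cat_{n+1}}{(2n)!}\leq\frac{4^n}{(2n)!}.
\]
For $s\in D_r$ and $p\in\{2,3\}$, H\"older's inequality therefore gives
\begin{equation}\label{Tbound}
 \int_\R|G(x-is,2is)|\dd x\leq\sum_{n\geq1}\frac{(4|s|)^{2n}B^{n+2-p}}{(2n)!}\sup_{|v|\leq|s|}\norm{q(\cdot+iv)}_p^p.
\end{equation}
On any disc about $0$ where the right side is finite, $T(s):=\int_\R G(x-is,2is)\dd x$ is holomorphic. By Cauchy's formula and Fubini's theorem, its Taylor series may be computed under the integral. The shift of $x$ contributes only total derivatives, so \eqref{equiv} yields
\begin{equation}\label{Tseries}
 T(s)=\sum_{m\geq0}a_m(s)\bigl(2\cH_m-\norm{\partial_x^mq}_2^2\bigr).
\end{equation}
If $Q_y<\infty$, take $p=2$. This gives \eqref{compare}, and Cauchy's estimates on $D_y$ give $2a_m(y)|\cH_m|\leq Q_y\cosh(4y\sqrt B)$. Part (i) follows.

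\textbf{Step 2.} Assume $r\leq\sigma_*$. We show that $Q_y<\infty$ for all $y<r$. Suppose that $Q_{y_0}<\infty$ for some $y_0\in[0,r)$, as is the case for $y_0=0$. Let $y_0<v<y_1:=y_0+(r-y_0)/3$. In the strip $y_0<\im z<r$, the lower edge has harmonic measure $\theta\geq2/3$ as seen from height $v$. Subharmonicity of $\log|q/B|\leq0$ and Jensen's inequality give a probability measure $\nu$, independent of $x$, with
\[
 |q(x+iv)/B|^3\leq|q(x+iv)/B|^{2/\theta}\leq\int_\R|q(x+u+iy_0)/B|^2\dd\nu(u).
\]
Thus $\norm{q(\cdot+iv)}_3^3\leq BQ_{y_0}$. The same bound is immediate for $0\leq v\leq y_0$, and it extends to negative $v$ by symmetry. By \eqref{Tbound} with $p=3$, the series \eqref{Tseries} converges in $D_{y_1}$. Since $y_1<\sigma_*$, we get $Q_s<\infty$ for $s<y_1$. Iteration proves the claim.

\textbf{Step 3.} Put $n(v)=Q_{|v|}^{1/2}$ and $b=B\cosh(4r\sqrt B)$. For $-y\leq u\leq v\leq y$ let
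\[
 A_{u,v}(x)=A(x+iu,i(v-u)),\qquad d(v)=\sup_{-y\leq u\leq v}\norm{A_{u,v}-q(\cdot+iv)}_2.
\]
The function $d$ is bounded by Steps 1 and 2. Estimating one factor in \eqref{Aeq} by $b$, we find
\[
 d(v)\leq b\int_{-y}^v\int_s^v\norm{A_{s,t}}_2\dd t\dd s\leq2rb\int_{-y}^v(n+d)(t)\dd t.
\]
Gronwall's inequality gives $d\leq C\int_0^yn$, where $C=C(r,B)$. As $n$ increases on $[0,y]$,
\[
 |T(y)|\leq n(y)d(y)+b\Bigl(\int_{-y}^y(n+d)\Bigr)^2\leq Cn(y)\int_0^yn.
\]
Now $n(y)^2=2\cE_y-T(y)$, so $n(y)\leq\sqrt{2E_y}+C\int_0^yn$ for all $y<r$. Since $E_y$ is increasing, a second use of Gronwall's inequality proves (ii).
\end{proof}

\section{Reflection coefficient and meromorphic continuation}\label{sec-tau}

\subsection{Weyl functions}

Let $V\in C_b^\infty(\R)$, that is, all derivatives of $V$ are bounded. Let $\psi_\pm$ be nonzero solutions of $L_V\psi=\lambda\psi$ that are square integrable near $\pm\infty$. The Weyl functions $m_\pm(x,\lambda)=\pm\psi_\pm'/\psi_\pm$ are Herglotz functions of $\lambda$: they map the upper half-plane $\C^+$ holomorphically to itself. We have $m_+'+m_+^2=V-\lambda$, and $g=-1/(m_++m_-)$ is the diagonal Green function.

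We write $V_n\to V$ if the $V_n$ are uniformly bounded and converge locally uniformly on $\R$. In that case $L_{V_n}\to L_V$ in the strong resolvent sense, and the Weyl functions converge locally uniformly in $\C^+$.

\begin{lemma}\label{lem-weyl}
Let $|V|\leq B$ with $B\geq1$, and put $h=2\sqrt B$.
\begin{enumerate}
\item[(i)] For $\im k\geq h$ we have $|m_\pm(x,k^2)-ik|\leq h/4$. In this half-plane also $m_\pm(x,k^2)-ik=O_V(|k|^{-1})$, uniformly in $x$.
\item[(ii)] Let $\lambda$ range over a bounded subset of $\C^+$, and put $\eta=\im\lambda$. With $C$ depending only on this set and $B$,
\begin{equation}\label{pick}
 \eta/C\leq\im m_\pm\leq|m_\pm|\leq C/\eta.
\end{equation}
If $\omega=i\sqrt\lambda$ and $f=V$, or if $\omega=i\sqrt{\lambda-V}$ and $f=-\omega'$, then
\begin{equation}\label{Ubound}
 |m_+(x,\lambda)-\omega(x)|\leq\frac C\eta\int_x^\infty e^{-\eta(y-x)/C}|f(y)|\dd y.
\end{equation}
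\end{enumerate}
\end{lemma}

\begin{proof}
By symmetry we consider only $m_+$. For $\im k\geq h$, the map $P\mapsto-\int_x^\infty e^{2ik(y-x)}(V-P^2)\dd y$ is a contraction of the ball $\norm P_\infty\leq h/4$. If $P$ is its fixed point, then $\exp\int_0^x(ik+P)$ is a decaying solution, so $P=m_+-ik$. The bounded function $P'$ solves $P''+2m_+P'=V'$, and $\re m_+\leq-h/2$. Hence $|P'|\leq\norm{V'}_\infty/h$, and $2ikP=V-P'-P^2$ is bounded uniformly in $k$. This proves (i).

At $k=(1+i)h$, part (i) places $m_+$ in a fixed compact subset of $\C^+$. The Schwarz--Pick lemma then gives \eqref{pick}. Since $(|\psi_+|^2\im m_+)'=-\eta|\psi_+|^2$, it follows that $|\psi_+(y)/\psi_+(x)|\leq C/\eta$ for $y\geq x$. In both cases $\re\omega\leq-\eta/C$, and $U=m_+-\omega$ is a bounded solution of $U'+(m_++\omega)U=f$. The integrating factor $\psi_+\exp\int\omega$ gives \eqref{Ubound}.
\end{proof}

We shall pass to limits in boundary values as follows. Let $\Delta$ be a disc centered on $\R$ and $\Delta^+=\Delta\cap\C^+$. Call a sequence $v_n$ of holomorphic functions on $\Delta^+$ \emph{Hardy bounded} if, for each compact $K\subset\Delta$, their $L^2$ norms on the horizontal sections of $K\cap\Delta^+$ are uniformly bounded.
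\begin{itemize}
\item[(H)] If a Hardy bounded sequence converges to $v$ locally uniformly in $\Delta^+$, then its boundary values converge to those of $v$ weakly in $L^2_{\rm loc}(\Delta\cap\R)$.
\end{itemize}
Indeed, one may pass to the limit in $\int_\R v_n\chi=2i\iint_{\Delta^+}v_n\bar\partial\chi$ for $\chi\in C_c^\infty(\Delta)$.

\subsection{Bounds for the reflection coefficient}

Using the boundary values $m_\pm=m_\pm(x,\lambda+i0)$, define for almost every $\lambda\in\R$
\[
 R_V(\lambda)=\frac{|m_++\overline{m_-}|}{|m_++m_-|}\in[0,1],\qquad
 \ell_V=-\frac12\log(1-R_V^2)=\frac12\log\frac{|m_++m_-|^2}{4\im m_+\im m_-}.
\]
This is the modulus of the generalized reflection coefficient of \cite{Ry1,Re2}. It is the modulus of a quotient of Wronskians, so it does not depend on $x$. Note that $R_V^2\leq2\ell_V$. For $V\in C_c^\infty$ we have $\ell_V(k^2)=\log|a(k)|$, where $1/a$ is the transmission coefficient.

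Parts (i) and (ii) of the next lemma follow the sum rule method of \cite{DK,KS}. Part (iii) says that a slowly varying potential reflects little above its maximum.

\begin{lemma}\label{lem-R}
Let $I$ be a compact interval and $q\in H^\infty$.
\begin{enumerate}
\item[(i)] If $V_n\to V$, then $\int_I\ell_V\leq\liminf_n\int_I\ell_{V_n}$. The same holds with a continuous nonnegative weight.
\item[(ii)] For every $y>0$, $\int_0^\infty k^2e^{4yk}R_q(k^2)^2\dd k\leq5E_y(q)$.
\item[(iii)] If $|q|\leq B$ and $\min I\geq\sup q+\delta$ with $\delta>0$, then $\int_I\ell_q\leq C(B,I,\delta)\norm{q'}_2^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) With $f_\pm=(m_\pm-i)/(m_\pm+i)$,
\[
 2\ell_V=-\sum_\pm\log(1-|f_\pm|^2)+2\log|m_++m_-|-2\sum_\pm\log|m_\pm+i|+\log4.
\]
The functions $f_\pm$ are bounded. The functions $\log(m_++m_-)$ and $\log(m_\pm+i)$ have bounded imaginary parts, so along our sequence they are Hardy bounded by the conjugate function theorem. By (H), all their boundary values converge weakly. The claim follows because $-\log(1-|f|^2)$ is convex and nonnegative.

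(ii) For $q\in C_c^\infty$ with eigenvalues $-\kappa_j^2$, the Zakharov--Faddeev formula \cite{ZF} reads
\[
 \cH_m(q)=\frac8\pi\int_0^\infty(2k)^{2m}k^2\ell_q(k^2)\dd k+\frac{(-1)^m}{2m+3}\sum_j(2\kappa_j)^{2m+3}.
\]
For even $m$, the first term on the right is thus at most $\cH_m(q)$. By density and (i), this inequality holds for all $q\in H^\infty$. Multiply it by $a_m(y)$ and sum, using
\[
 \sum_{m\text{ even}}a_m(y)(2k)^{2m}=\tfrac12(\cosh4yk+\cos4yk)\geq\tfrac16e^{4yk}.
\]

(iii) By a cutoff and (i), we may assume $q\in C_c^\infty$. Let $I'$ be the $\delta/2$-neighborhood of $I$, and let $\re\lambda\in I'$ and $0<\eta=\im\lambda<1$. Put $\omega=i\sqrt{\lambda-q}$ and $U=m_+-\omega$. Then $|\omega|^2\geq\delta/2$ and $|\omega'|\leq C|q'|$, so \eqref{Ubound} gives $\norm U_2\leq C\eta^{-2}\norm{q'}_2$. We have $2\omega U=-U'-U^2-\omega'$ and $\int\omega'/\omega=0$. Integration by parts yields
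\[
 u(\lambda):=\int_\R U\dd x=-\int_\R\Bigl(\frac{U\omega'}{2\omega^2}+\frac{U^2}{2\omega}\Bigr)\dd x,\qquad
 |u(\lambda)|\leq C\eta^{-4}\norm{q'}_2^2.
\]
The function $u$ is holomorphic. By the standard estimate for boundary distributions \cite[Theorem~3.1.11 and its proof]{Ho}, $|\langle u(\cdot+i0),\chi\rangle|\leq C\norm\chi_{C^5}\norm{q'}_2^2$ for $\chi\in C_c^\infty(I')$.

On the other hand, if $k=\sqrt\lambda$ and $\psi_+=e^{ikx}$ near $+\infty$, then $\psi_+e^{-ikx}\to a(k)$ at $-\infty$. Thus
\[
 -\re u(\lambda)=\log|a(k)|+\re\int_\R(\omega-ik)\dd x.
\]
The right side extends continuously to $I'$, where $\omega$ and $ik$ are purely imaginary. Its boundary value is therefore $\ell_q\geq0$. Choose $\chi\geq0$ equal to $1$ on $I$.
\end{proof}

\subsection{Continuation of the tau function}

Define
\[
 \tau_V(x)=\exp\Bigl(-\frac12\int_0^x(x-s)V(s)\dd s\Bigr),\qquad\text{so that}\qquad V=-2(\log\tau_V)''.
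\]
We express $\tau_V$ by a local form of Dyson's determinant formula \cite{Dy}. Rybkin \cite{Ry2} used such determinants to continue KdV solutions meromorphically when the datum vanishes on a half-line. What matters here is that the bound involves no norm of $V$.

\begin{proposition}\label{prop-tau}
Let $V\in C_b^\infty$ and $r>0$, and assume that
\begin{equation}\label{hyp}
 \kappa(V)+\int_0^\infty(1+k)e^{2rk}R_V(k^2)\dd k\leq\Lambda.
\end{equation}
Then $\tau_V$ extends holomorphically to $D_r$, with $|\tau_V|\leq C(\Lambda,r)$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} We bound $V$. Let $\kappa=\kappa(V)$ and $\xi=\pi^{-1}\arg g(x,\lambda+i0)\in[0,1]$. The Gesztesy--Simon trace formula \cite{GS}, valid for continuous potentials bounded below, states that
\[
 V(x)=-\kappa^2+\lim_{s\downarrow0}\int_{-\kappa^2}^\infty e^{-s\lambda}(1-2\xi)\dd\lambda.
\]
Since $|1-2\xi|\leq|\cos\pi\xi|=|\re(m_++m_-)|/|m_++m_-|\leq R_V$, we get $|V|\leq B:=1+2\Lambda+2\Lambda^2$. Let $h=2\sqrt B$.

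\textbf{Step 2.} We construct the kernel of the determinant. For nonreal $k$ with $|k|\geq2h$, put
\[
 M(k)=\pm m_\pm(0,k^2)\quad(\pm\im k>0),\qquad F(k)=\frac{ik-M}{ik+M}=\frac{2ik}{ik+M}-1.
\]
As $\im M$ has the sign of $\re k$, we have $|ik+M|\geq|\re k|$. If $|\re k|<|k|/2$, then $|\im k|\geq h$, and Lemma~\ref{lem-weyl}(i) gives $|ik+M|\geq|k|$. Hence $|F|\leq5$. The same lemma gives $F=O(|k|^{-2})$ for $|\im k|\geq h$.

For real $k$, the boundary values $F_\pm=F(k\pm i0)$ satisfy $|F_\pm|\leq1$. Substituting the definition of $F$, we find
\[
 |F_+-F_-|=R_V(k^2)\,|1-F_+\overline{F_-}|\leq2R_V(k^2).
\]
Extend $F$ by zero to $|k|<2h$. Then $\bar\partial F$ is a finite measure, and Liouville's theorem gives $F(k)=\int(s-k)^{-1}\dd\mu(s)$. Here $\mu$ has density of modulus at most $5/(2\pi)$ on the circle $|s|=2h$ and at most $R_V(s^2)/\pi$ on the real rays $|s|>2h$, and has no other mass. Consequently
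\[
 \Phi_0(z)=i\int e^{-isz}\dd\mu(s)
\]
is holomorphic in $S_{2r}$ and bounded by $C(\Lambda,r)$ in $D_{2r}$. The decay of $F$ gives $\Phi_0(0)=0$. Thus $\Phi=\Phi_0\mathbf 1_{(0,\infty)}$ is continuous on $\R$, and $F(k)=\int_\R\Phi(y)e^{iky}\dd y$ for $\im k>2h$.

\textbf{Step 3.} We derive a Marchenko equation. By \cite[Section~1.2]{Ma}, the solution of $L_Ve=k^2e$ with $e(0)=1$ and $e'(0)=ik$ has the form
\[
 e(x,k)=e^{ikx}+\int_{-x}^xK(x,y)e^{iky}\dd y,\qquad K(x,x)=\frac12\int_0^xV,
\]
with $K$ continuous. Fix $x>0$. Comparison of Cauchy data at $0$ and Lemma~\ref{lem-weyl}(i) give, for $\im k\geq3h$,
\[
 e(x,k)+F(k)e(x,-k)=(1+F(k))\exp\int_0^xm_+(s,k^2)\dd s=e^{ikx}\bigl(1+O(|k|^{-1})\bigr).
\]
By the Paley--Wiener theorem, the left side minus $e^{ikx}$ is the Fourier--Laplace transform of a function supported in $[x,\infty)$. Therefore
\begin{equation}\label{march}
 K(x,y)+\Phi(x+y)+\int_{-x}^xK(x,s)\Phi(s+y)\dd s=0,\qquad|y|\leq x.
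\end{equation}

\textbf{Step 4.} For $0\leq x<r$ consider the Fredholm determinant
\[
 \cD(x)=\sum_{n\geq0}\frac1{n!}\int_{(-r,x)^n}\det[\Phi(s_i+s_j)]\dd s.
\]
The integrand vanishes if some $s_i<-x$, so
\[
 \cD(x)=\sum_{n\geq0}\frac{x^n}{n!}\int_{(-1,1)^n}\det\bigl[\Phi_0(x(t_i+t_j))\mathbf 1_{t_i+t_j>0}\bigr]\dd t.
\]
By Hadamard's inequality, this series is holomorphic and bounded by $C(\Lambda,r)$ in $D_r$. Differentiating the first series gives the first Fredholm minor at $(x,x)$. So as long as $\cD(x)\neq0$, the quotient $\cD'/\cD$ is the resolvent kernel at $(x,x)$, which equals $-K(x,x)$ by \eqref{march}. Since $\cD(0)=1$, it follows that $\cD=\tau_V$ on $[0,r)$.

All translates of $V$ satisfy \eqref{hyp}, so $V$ is real analytic on $\R$. Hence $\cD=\tau_V$ on $(-r,r)$.
\end{proof}

\begin{lemma}\label{lem-compact}
Let $V_n\in C_b^\infty$ satisfy \eqref{hyp} with the same $r$ and $\Lambda$. Along a subsequence, $V_n\to V\in C_b^\infty$ and $\tau_{V_n}\to\tau_V$ locally uniformly in $D_r$. If $V$ extends holomorphically to $D_{r_1}$ and $r_2<r_1\leq r$, then the $V_n$ in a tail of this subsequence are holomorphic and uniformly bounded in $D_{r_2}$.
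\end{lemma}

\begin{proof}
By Proposition~\ref{prop-tau}, the tau functions of all translates of the $V_n$ satisfy $|\tau-1|\leq1/2$ on a fixed small disc. So the $V_n$ are uniformly bounded in a fixed strip, and Montel's theorem gives the first assertion. If $V$ is holomorphic in $D_{r_1}$, then $\tau_V$ has no zeros there. Thus $V_n=-2(\tau_{V_n}'/\tau_{V_n})'$ converges uniformly on $D_{r_2}$.
\end{proof}

Continuations to discs centered on $\R$ agree on overlaps. Bounds in all such discs of a given radius therefore give a bound in the strip of that half-width.

\subsection{Reflectionless potentials}

Let $V\in C_b^\infty$ satisfy
\begin{equation}\label{refl}
 R_V=0\ \text{ a.e.\ on }(0,\infty),\qquad L_V\geq-\kappa^2,\qquad\kappa>0.
\end{equation}
Marchenko's representation, in the form of \cite[Theorem~4.1]{HMR}, states that $V$ is real analytic and that there is a finite positive measure $\nu$ on $(-\kappa,\kappa)$ with
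\begin{equation}\label{rep}
 m_\pm(0,-w^2)=-w+\int\frac{\dd\nu(s)}{w\mp s}\quad(\re w>0,\ w\notin(0,\kappa]),\qquad\int\frac{\dd\nu(s)}{\kappa^2-s^2}\leq1.
\end{equation}
That theorem gives analyticity in $S_{1/\kappa}$. To our knowledge, the sharp width in (i) below and the use of an operator Riccati equation for these potentials are due to Mykytyuk and Sushchyk; see \cite{MS}. We include a proof.

\begin{lemma}\label{lem-refl}
Assume \eqref{refl}.
\begin{enumerate}
\item[(i)] $V$ extends holomorphically to $S_{\pi/(2\kappa)}$.
\item[(ii)] If $L_V\geq0$, then $V=0$. If the negative spectrum of $L_V$ is $\{-\kappa^2\}$, then $V=-2\kappa^2\sech^2(\kappa(x-x_0))$ for some $x_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $L^2(\nu)$, let $X_0$ be multiplication by $s$ and let $e_0=1$. Transposes refer to the bilinear form $\int fg\dd\nu$. By \eqref{rep} and Cauchy--Schwarz, $J=X_0^2+e_0e_0^T$ satisfies $0\leq J\leq\kappa^2$. Put
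\[
 Y(z)=\cosh(z\sqrt J)-\frac{\sinh(z\sqrt J)}{\sqrt J}X_0.
\]
For real $|y|<\pi/(2\kappa)$ we have $Y(iy)=\cos(y\sqrt J)(1-iyZX_0)$, where $Z=\tan(y\sqrt J)/(y\sqrt J)\geq1$. The operator $ZX_0$ is similar to the self-adjoint operator $Z^{1/2}X_0Z^{1/2}$, so $Y(iy)$ is invertible. Hence
\[
 X=-Y'Y^{-1},\qquad e=(Y^T)^{-1}e_0,\qquad\widetilde V=-2e^Te
\]
are holomorphic near this vertical segment.

Since $Y''=JY$, the operator $Y^TY'$ remains symmetric. Thus $X^T=X$, $X'=X^2-J$ and $e'=Xe$. Both $J-X^2$ and $ee^T$ solve $\Pi'=X\Pi+\Pi X$ with the same initial value, so $X'=-ee^T$. It follows that $P=e^T(w-X)^{-1}e$ satisfies
\[
 P'-2wP+P^2=\widetilde V.
\]
Its expansion at $w=\infty$ is therefore $-\sum_jp_j(\widetilde V)(2w)^{-j}$. At $z=0$ we have $P=m_+(0,-w^2)+w$, whose classical asymptotic expansion is $-\sum_jp_j(V)(2w)^{-j}$. Now $p_j(V)$ is $V^{(j-1)}$ plus a polynomial in lower derivatives. So $V$ and $\widetilde V$ have the same Taylor series at $0$. Applying this to all translates of $V$ proves (i).

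In particular $V(0)=-2\nu(\R)\in[-2\kappa^2,0]$. If $L_V\geq0$, then $\kappa$ is arbitrary and $V=0$. Now let the negative spectrum be $\{-\kappa^2\}$, with real normalized eigenfunction $\phi$. By \eqref{rep} and the rank-one resolvent formula,
\[
 2w\,g(0,-w^2)=\bigl(1-e_0^T(w^2-X_0^2)^{-1}e_0\bigr)^{-1}=1+e_0^T(w^2-J)^{-1}e_0.
\]
So the spectral measure of $J$ for $e_0$ is carried by $\{0,\kappa^2\}$. It has no mass at $0$, because $J\geq e_0e_0^T$. Comparing residues gives $2\kappa\phi(0)^2=\nu(\R)$. By translation, $V=-4\kappa\phi^2$ on $\R$. Thus $\phi$ is a decaying solution of $\phi''=\kappa^2\phi-4\kappa\phi^3$, which forces $\phi^2=\frac\kappa2\sech^2(\kappa(x-x_0))$.
\end{proof}

\section{The optimal fixed strip}\label{sec-strip}

\subsection{Conserved spectral data}

For an $H^\infty$ solution $q$ of \eqref{kdv}, the Lax system
\begin{equation}\label{lax}
 \psi_{xx}=(q-\lambda)\psi,\qquad\psi_t=(2q+4\lambda)\psi_x-q_x\psi
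\end{equation}
is compatible. As a first-order system for $\Psi=(\psi,\psi_x)$ it has bounded coefficients and zero trace. Hence Wronskians do not depend on $(t,x)$, and $|\Psi(t,x)|\leq e^{C|t|}|\Psi(0,x)|$. In particular, square integrability near $\pm\infty$ is preserved.

From now on, $\psi_\pm(t,x,\lambda)$ denote the solutions of \eqref{lax} with $\Psi_\pm(0,0)=(1,\pm m_\pm^0)$, where $m_\pm^0$ are the Weyl functions of $q_0$ at $x=0$. They are Weyl solutions at every time. We recover the known facts that the spectrum of $L_{q(t)}$ and the function $R_{q(t)}$ do not depend on $t$; see \cite{Ry1}.

\subsection{Proof of Theorem~\ref{thm1}}

\textbf{Step 1.} We normalize. The scaling $q\mapsto\rho^2q(\rho^3t,\rho x)$ replaces $\sigma_0$ by $\sigma_0/\rho$ and preserves $\sigma_0^{3/2}N$. So we may assume $\rho=1$. If $C_\eps\geq j\geq100$, then \eqref{rho} implies
\begin{equation}\label{class}
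 \osc q_0\leq\kappa_\eps^2,\qquad\sigma_0\geq j,\qquad N\leq\frac{\sigma_0}j,\qquad\text{where }\kappa_\eps=\frac\pi{2(1+\eps)}.
\end{equation}

\textbf{Step 2.} We verify \eqref{hyp} for all data satisfying \eqref{class}. Since $q_0$ vanishes at infinity, $|q_0|\leq\pi^2/4$ on $\R$. Plancherel's theorem and Cauchy--Schwarz give
\[
 \norm{q_0'}_2\leq N/\sigma_0\leq1/j,\qquad\sup_{S_{\sigma_0/2}}|q_0'|\leq C\sigma_0^{-3/2}N\leq C\sigma_0^{-1/2}.
\]
Put $y=\sqrt{\sigma_0}\geq10$. Then $|q_0|\leq B_0$ on $S_{2y}$ for an absolute constant $B_0$. By Proposition~\ref{prop-energy}(i),
\[
 E_{y/2}(q_0)\leq y^4e^{4y\sqrt{B_0}}\leq e^{k_1y},\qquad k_1:=4\sqrt{B_0}+1.
\]
For $k\geq k_1$ we have $2yk\geq k_1y+10k$. Hence Lemma~\ref{lem-R}(ii) gives
\[
 \int_{k_1}^\infty k^2e^{10k}R_{q_0}(k^2)^2\dd k\leq5.
\]
Use Cauchy--Schwarz for $k\geq k_1$ and $R\leq1$ for $k<k_1$. We conclude that every translate of every $q(t)$ satisfies \eqref{hyp} with $r=2$ and an absolute $\Lambda$.

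\textbf{Step 3.} We claim that, for some $j=j(\eps)\geq100$, condition \eqref{class} implies that every $q(t)$ is holomorphic and bounded by $j$ in $S_{1+\eps/2}$. If not, then for each $j\geq100$ there are a solution $q_j$ satisfying \eqref{class} and a point $(t_j,x_j)$ such that $V_j=q_j(t_j,x_j+\cdot)$ has no holomorphic extension to $D_{1+\eps/2}$ bounded by $j$. By Lemma~\ref{lem-compact}, along a subsequence,
\[
 V_j\to V,\qquad\inf q_j(0)\to b_-,\qquad\sup q_j(0)\to b_+,\qquad b_+-b_-\leq\kappa_\eps^2.
\]
Conservation of the spectrum gives $L_V\geq b_-$. For a compact interval $I\subset(b_+,\infty)$, conservation of $R$ and Lemma~\ref{lem-R}(i),(iii) give
\[
 \int_I\ell_V\leq\liminf_j\int_I\ell_{q_j(0)}\leq C\liminf_jj^{-2}=0.
\]
So $V-b_+$ satisfies \eqref{refl} with $\kappa=\kappa_\eps$. By Lemma~\ref{lem-refl}(i), $V$ is holomorphic in $S_{1+\eps}$. Lemma~\ref{lem-compact} now bounds the $V_j$ uniformly in $D_{1+\eps/2}$, a contradiction.

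\textbf{Step 4.} Fix this $j$. Since $\sigma_*\geq\sigma_0$, we may apply Proposition~\ref{prop-energy}(ii) to $q(t)$, and then part (i) to $q_0$. For $s=1+\eps/4$ this gives
\[
 Q_s(q(t))\leq C(\eps)E_s(q_0)\leq C(\eps)E_2(q_0)\leq C(\eps)\cosh(16\sqrt{B_0})N^2.
\]
This is the required norm bound once $C_\eps\geq j$ is large enough. Continuity in $G^1$ follows by interpolation with continuity in $L^2$.

Finally, take $\eps=1$ and choose $s_0\in(0,1)$ with $\cosh(4s_0\sqrt j)\leq4/3$. For $0<s\leq s_0$, \eqref{compare} gives
\[
 \tfrac23Q_s(q(t))\leq2\cE_s(q(t))=2\cE_s(q_0)\leq\tfrac43Q_s(q_0).
\]
Hence $\norm{q(t)}_{G^s}\leq2\norm{q_0}_{G^s}$. In the original variables this holds for $s\leq s_0\rho$. By Cauchy--Schwarz,
\begin{equation}\label{osc}
 |q_0(x)-q_0(x')|^2\leq\frac{N^2}{2\pi}\int_\R|e^{ix\xi}-e^{ix'\xi}|^2e^{-2\sigma_0|\xi|}\dd\xi\leq\frac{N^2}{\pi\sigma_0}.
\end{equation}
Thus $1/\rho\leq C\sigma_0^{-1}(1+\sigma_0^{3/2}N)^{1/2}$, and \eqref{half} follows.\qed

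\section{The radius at large times}\label{sec-time}

\subsection{Local limits of the solution}

The following result requires no analyticity.

\begin{theorem}\label{thm-local}
Let $q_0\in H^\infty$, $|t_n|\to\infty$ and $x_n\in\R$, and suppose that $q(t_n,x_n+\cdot)\to V$. Then either $V=0$, or $V=-2\mu^2\sech^2(\mu(x-x_0))$, where $x_0\in\R$ and $-\mu^2<0$ is an eigenvalue of $L_{q_0}$.
\end{theorem}

We use two published results. First, since $q_0\in L^2$, the quasi-Szeg\H{o} condition of Killip--Simon \cite[Theorem~1.2]{KS}, applied on each half-line, gives
\begin{equation}\label{szego}
 \log\im m_\pm^0(\cdot+i0)\in L^1_{\rm loc}(0,\infty).
\end{equation}
Second, we need a special case of Domar's theorem \cite{Do}.
\begin{itemize}
\item[(D)] Fix a disc, a diameter $I$, and a constant $C$. The subharmonic functions $u$ on the disc with $u\leq C\operatorname{dist}(\cdot,I)^{-4}$ are uniformly bounded above on each compact subset.
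\end{itemize}

Since $q$ need not be integrable, the phase of the Weyl solutions requires a correction. By \eqref{kdv} there is a function $W$ with $W_x=q$, $W_t=3q^2-q_{xx}$ and $W(0,0)=0$. Put
\[
 \theta(t,x,k)=kx+4k^3t-\frac{W(t,x)}{2k}.
\]

\begin{lemma}\label{lem-phase}
We have $|W(t,x)|\leq C(1+|t|+|x|)^{1/2}$. If $k\in\C^+\setminus i\R$ and $|k|$ stays in a compact subset of $(0,\infty)$, then, uniformly in $(t,x)\in\R^2$,
\begin{equation}\label{phase}
 \Bigl|\log\bigl|\psi_\pm(t,x,k^2)e^{\mp i\theta(t,x,k)}\bigr|\Bigr|\leq C|\im k^2|^{-4}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $(t,x)$ and put $l=1+|t|+|x|$. The average of $W(s,\cdot)$ over $[0,l]$ has $s$-derivative $O(1/l)$, because $\norm{q(s)}_2$ and $\norm{q_x(s)}_\infty$ are bounded. By Cauchy--Schwarz, this average is $O(l^{1/2})$ at $s=0$, and it is within $O(l^{1/2})$ of $W(t,x)$ at $s=t$. This proves the first claim.

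By the symmetry $k\mapsto-\bar k$, we may assume $\eta=\im k^2>0$. Let $P=m_+-ik$, where $m_+$ is the Weyl function of $q(t)$. By \eqref{pick} and \eqref{Ubound}, $\norm P_\infty\leq C\eta^{-1}$ and $\norm P_2\leq C\eta^{-2}$ uniformly in $t$, and $P\to0$ as $x\to+\infty$. Using a continuous logarithm on $\R^2$, set
\[
 Z=\log\psi_+-i\theta+\frac P{2ik}.
\]
The Riccati equation $P_x+2ikP+P^2=q$ gives $Z_x=-P^2/(2ik)$. So $Z(t,+\infty)$ exists and is within $C\eta^{-4}$ of $Z(t,x)$. By \eqref{lax},
\[
 Z_t=2qm_++4k^2P-q_x-\frac{3q^2-q_{xx}-P_t}{2ik},\qquad P_t=2q_xm_++(2q+4k^2)P_x-q_{xx}.
\]
Thus $Z_t$ is bounded and tends to zero as $x\to+\infty$. By dominated convergence, $Z(t,+\infty)$ does not depend on $t$. Hence $|Z(t,x)-Z(0,0)|\leq C\eta^{-4}$, which proves \eqref{phase} for $\psi_+$. The estimate for $\psi_-$ follows from \eqref{pick} and the Wronskian identity
\begin{equation}\label{wronsk}
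 \psi_+\psi_-(m_++m_-)=m_+^0+m_-^0.
\end{equation}
This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-local}]
The Sobolev bounds give $V\in H^\infty$. Put $l_n=|t_n|+|x_n|$ and $\theta_n=\theta(t_n,x_n,\cdot)$. Along a subsequence, $(x_n,t_n)/l_n\to(a,b)\neq(0,0)$. By Lemma~\ref{lem-phase},
\[
 \theta_n(k)/l_n\to\vartheta(k):=ak+4bk^3
\]
locally uniformly in $\C\setminus\{0\}$. A superscript $n\geq1$ on $m_\pm$, $\psi_\pm$ or $\Psi_\pm$ denotes evaluation at $(t_n,x_n)$, and throughout $\lambda=k^2$.

Fix $k_0>0$ with $\vartheta'(k_0)\neq0$; this excludes at most one point. In Steps 1 and 2 we show that $R_V(k^2)=0$ for almost every $k$ near $k_0$. We assume $\vartheta'(k_0)>0$. In the other case, exchange the roles of $+$ and $-$ and replace $\theta_n$ by $-\theta_n$.

Choose a disc $\Delta$ centered at $k_0$ such that $\re k>0$ and $\re\vartheta'>0$ on its closure, and let $I=\Delta\cap\R$. Since $\theta_n$ is real on $I$, for large $n$ we have
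\begin{equation}\label{decay}
 |e^{2i\theta_n(k)}|\leq e^{-cl_n\im k},\qquad k\in\Delta^+.
\end{equation}

\textbf{Step 1.} We turn the Weyl solutions into Hardy bounded sequences. Almost everywhere on $I$, constancy of Wronskians gives \eqref{wronsk} and $|\psi_\pm^n|^2\im m_\pm^n=\im m_\pm^0$. Therefore
\[
 \im\frac{m_+^nm_-^n-1}{m_+^n+m_-^n}=\frac{|\Psi_-^n|^2\im m_+^0+|\Psi_+^n|^2\im m_-^0}{|m_+^0+m_-^0|^2}.
\]
The quotient on the left is a Herglotz function of $\lambda$, and by \eqref{pick} its value at $\lambda=i$ is bounded in $n$. So the integral of the left side over $I$ is bounded. Consequently
\[
 \int_I\gamma|\Psi_\pm^n|^2\dd k\leq C,\qquad\gamma:=\min\Bigl\{1,\frac{\min(\im m_+^0,\im m_-^0)}{|m_+^0+m_-^0|^2}\Bigr\}.
\]
By \eqref{szego}, $\log\gamma\in L^1(I)$. Let $O$ be the outer function on $\C^+$ with $|O|^2=\gamma$ on $I$ and $|O|=1$ on $\R\setminus I$. Define on $\Delta^+$
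\[
 \Omega=\frac O{(i+m_+^0)(i+m_-^0)},\qquad v_\pm^n=\Omega\,e^{\mp i\theta_n}\Psi_\pm^n.
\]
Each $v_\pm^n$ is bounded, since $\Psi_\pm^n$ is affine in $m_\pm^0$ with entire coefficients. As $|\Omega|\leq1$, the preceding bound, \eqref{phase} and \eqref{pick} show that each component $v$ of $v_\pm^n$ satisfies
\[
 \int_I|v|^2\dd k\leq C,\qquad\log|v(k)|\leq C(\im k)^{-4},
\]
with $C$ independent of $n$.

Let $O_v$ be the outer function with modulus $\max(1,|v|)$ on $I$ and $1$ elsewhere. The bounded function $v/O_v$ has boundary modulus at most $1$ on $I$. So $\log^+|v/O_v|$, extended by zero, is subharmonic in $\Delta$. By (D), $|v|\leq C_K|O_v|$ on $K\cap\Delta^+$ for each compact $K\subset\Delta$. By Jensen's inequality, $|O_v|^2$ is at most $1$ plus the Poisson integral of $|v|^2\mathbf 1_I$. Thus the sequences $v_\pm^n$ are Hardy bounded.

\textbf{Step 2.} We pass to the limit in the scattering relation. Along a subsequence, $v_\pm^n\to v_\pm$ locally uniformly in $\Delta^+$. If $m_\pm^V$ are the Weyl functions of $V$ at $0$, then
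\[
 v_\pm=u_\pm\cdot(1,\pm m_\pm^V)
\]
with scalar functions $u_\pm$. The lower bound in \eqref{phase} shows that $u_\pm\not\equiv0$. So their boundary values are nonzero almost everywhere.

Almost everywhere on $I$ we have $\im m_+^0>0$, so $\psi_+$ and $\overline{\psi_+}$ span the solutions of \eqref{lax}. Thus $\psi_-=\alpha\overline{\psi_+}+\beta\psi_+$, with measurable $\alpha(k),\beta(k)$ independent of $(t,x)$. It follows that
\[
 v_-^n=\alpha\,(\Omega/\overline\Omega)\,\overline{v_+^n}+\beta\,e^{2i\theta_n}v_+^n\qquad\text{a.e.\ on }I.
\]
By (H), $v_\pm^n\to v_\pm$ weakly in $L^2_{\rm loc}(I)$. By (H) and \eqref{decay}, $e^{2i\theta_n}v_+^n\to0$ in the same sense. Testing on sets where $\alpha$ and $\beta$ are bounded, we obtain $v_-=\alpha(\Omega/\overline\Omega)\overline{v_+}$. Dividing the second component by the first gives $-m_-^V=\overline{m_+^V}$ almost everywhere on $I$. Varying $k_0$, we conclude that $R_V=0$ almost everywhere on $(0,\infty)$.

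\textbf{Step 3.} We show that the negative spectrum of $L_V$ contains at most one point. Let $-\mu^2$, with $\mu>0$, be such a point. By strong resolvent convergence it lies in the spectrum of $L_{q_0}$, where it is a simple isolated eigenvalue. Let $\phi(t,x)$ solve \eqref{lax} with the real normalized eigenfunction as initial value. Then $\frac{\mathrm d}{\mathrm dt}\int\phi^2=-4\int q_x\phi^2=0$, since $q_x\phi^2=\partial_x((q+\mu^2)\phi^2-\phi_x^2)$.

Near $k=i\mu$, the function $m_\pm^0(k^2)$ is meromorphic, with a pole of order $d_\pm\in\{0,1\}$ at $i\mu$. Hence $(k-i\mu)^{d_\pm}\psi_\pm(t,x,k^2)$ is holomorphic in a fixed disc about $i\mu$. Its value at the center is a nonzero solution of \eqref{lax} that decays at $\pm\infty$, so it is a fixed nonzero multiple of $\phi(t,x)$. Multiply by $e^{\mp i\theta}$ and apply \eqref{phase} and (D), with the vertical diameter. The two signs together give
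\[
 |\phi(t,x)|\leq C\exp\Bigl(-\Bigl|\mu x-4\mu^3t+\frac{W(t,x)}{2\mu}\Bigr|\Bigr).
\]
If $a\neq4b\mu^2$, then $\phi(t_n,x_n+\cdot)\to0$ pointwise, and hence weakly in $L^2$. The projections onto these eigenfunctions then tend strongly to zero. But they converge strongly to the spectral projection of $L_V$ at $-\mu^2$, which is nonzero. So $a=4b\mu^2$, and this determines $\mu$ because $(a,b)\neq(0,0)$.

The theorem now follows from Lemma~\ref{lem-refl}(ii).
\end{proof}

\subsection{Proof of Theorem~\ref{thm2}}

Proposition~\ref{prop-energy} and conservation of the Hamiltonians give $\sigma_q(t)\leq\sigma_*$. We may therefore assume $\sigma_*>0$. Let $0<r<\sigma_*$. Apply Lemma~\ref{lem-R}(ii) with $r<y<\sigma_*$ and use Cauchy--Schwarz. This shows that all translates of all $q(t)$ satisfy \eqref{hyp} with the same $\Lambda$. By Proposition~\ref{prop-tau}, $q(t)$ is meromorphic in $S_r$, and hence in $S_{\sigma_*}$.

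\textbf{Step 1.} We prove the lower bound. Let $0<\rho<r_2<r<\min\{\sigma_*,\pi/(2\kappa)\}$. We claim that there is a $B$ such that $q(t)$ is holomorphic and bounded by $B$ in $S_{r_2}$ whenever $|t|\geq B$. Otherwise there are $|t_n|\geq n$ and $x_n$ such that $q(t_n,x_n+\cdot)$ has no holomorphic extension to $D_{r_2}$ bounded by $n$. By Theorem~\ref{thm-local}, every subsequential limit is zero or a soliton with $\mu\leq\kappa$. Such a limit is holomorphic in $D_r$, which contradicts Lemma~\ref{lem-compact}.

Proposition~\ref{prop-energy}(ii) now gives $\norm{q(t)}_{G^\rho}^2\leq CE_\rho(q_0)$ for $|t|\geq B$.

\textbf{Step 2.} We prove the upper bound. Only the case $\pi/(2\kappa)<\sigma_*$ remains; fix $r$ between these numbers. Let $|t_n|\to\infty$. Let $\phi_n>0$ be the normalized ground state of $L_{q(t_n)}$, and let $x_n$ be a point where it is maximal. Then
\[
 \kappa^2\leq-\int_\R q(t_n)\phi_n^2\dd x\leq\norm{q_0}_2\,\phi_n(x_n).
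\]
The $\phi_n$ are bounded in $H^2(\R)$. Along a subsequence, $V_n=q(t_n,x_n+\cdot)\to V$ as in Lemma~\ref{lem-compact}, and $\phi_n(x_n+\cdot)$ converges locally uniformly. Its limit is a nonzero eigenfunction of $L_V$ with eigenvalue $-\kappa^2$, and it is maximal at $0$.

By Theorem~\ref{thm-local}, $V=-2\kappa^2\sech^2(\kappa x)$, so $\tau_V(z)=\cosh\kappa z$. By Hurwitz's theorem, $\tau_{V_n}$ has a zero $z_n\to i\pi/(2\kappa)$. This zero is a double pole of $V_n$, and therefore $\sigma_q(t_n)\leq\im z_n$. Since the original sequence $t_n$ was arbitrary, \eqref{limit} follows.\qed

\section{A soliton obstruction}\label{sec-sharp}

Wang--Zeng \cite[Section~4]{WZ} showed with explicit multisolitons that the fastest soliton narrows the strip. Their examples already rule out any exponent below $1/2$. Theorem~\ref{thm2} extends this obstruction to arbitrary data and allows us to compare constants. Let $\rho_*(\sigma_0,N)$ be the infimum of $\sigma_q(t)$ over all $t\in\R$ and all real data with $\norm{q_0}_{G^{\sigma_0}}\leq N$.

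\begin{proposition}
Let $f\in G^{\sigma_0}$ be nonpositive and nonzero, and let $q_A$ be the solution with datum $Af$. Then
\begin{equation}\label{sharp}
 \lim_{A\to+\infty}\sqrt{\osc(Af)}\ \inf_{t\in\R}\sigma_{q_A}(t)=\frac\pi2.
\end{equation}
Moreover, $\rho_*(\sigma_0,N)$ is comparable to $\sigma_0(1+\sigma_0^{3/2}N)^{-1/2}$ for all $\sigma_0,N>0$, with absolute constants, and
\begin{equation}\label{const}
 \frac\pi2(\pi\sigma_0)^{1/4}\leq\liminf_{N\to\infty}N^{1/2}\rho_*(\sigma_0,N)\leq\limsup_{N\to\infty}N^{1/2}\rho_*(\sigma_0,N)\leq\frac\pi2(2\pi\sigma_0)^{1/4}.
\end{equation}
\end{proposition}

\begin{proof}
We have $\osc(Af)=A\norm f_\infty$, while the last term in \eqref{rho} is $O(A^{2/5})$ for fixed $\eps$. So Theorem~\ref{thm1} gives the lower bound in \eqref{sharp}. Test functions concentrated near a minimum of $f$ show that $\kappa(Af)^2/A\to\norm f_\infty$. Theorem~\ref{thm2} gives $\inf_t\sigma_{q_A}(t)\leq\pi/(2\kappa(Af))$, and \eqref{sharp} follows.

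The lower bound in \eqref{const} follows from \eqref{rho} and \eqref{osc}. For the upper bound, apply \eqref{sharp} to $f=-(x^2+4\sigma_0^2)^{-1}$, which satisfies $\norm f_\infty=(2\pi\sigma_0)^{-1/2}\norm f_{G^{\sigma_0}}$.

Finally, scaling gives $\rho_*(\sigma_0,N)=\sigma_0\rho_*(1,\sigma_0^{3/2}N)$. Also $\rho_*(1,N)\leq1$, because $G^1$ contains arbitrarily small functions of radius exactly $1$. Together with \eqref{half} and \eqref{const}, this proves the two-sided comparison.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{BGK} J. L. Bona, Z. Gruji\'c and H. Kalisch, Algebraic lower bounds for the uniform radius of spatial analyticity for the generalized KdV equation, \emph{Ann. Inst. H. Poincar\'e C} 22 (2005).
\bibitem{BS} J. L. Bona and R. Smith, The initial-value problem for the Korteweg--de Vries equation, \emph{Philos. Trans. Roy. Soc. London A} 278 (1975).
\bibitem{DK} P. Deift and R. Killip, On the absolutely continuous spectrum of one-dimensional Schr\"odinger operators with square summable potentials, \emph{Comm. Math. Phys.} 203 (1999).
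\bibitem{Do} Y. Domar, On the existence of a largest subharmonic minorant of a given function, \emph{Ark. Mat.} 3 (1957).
\bibitem{Dy} F. J. Dyson, Fredholm determinants and inverse scattering problems, \emph{Comm. Math. Phys.} 47 (1976).
\bibitem{ES} W. Eckhaus and P. Schuur, The emergence of solitons of the Korteweg--de Vries equation from arbitrary initial conditions, \emph{Math. Methods Appl. Sci.} 5 (1983).
\bibitem{GS} F. Gesztesy and B. Simon, The xi function, \emph{Acta Math.} 176 (1996).
\bibitem{GT} K. Grunert and G. Teschl, Long-time asymptotics for the Korteweg--de Vries equation via nonlinear steepest descent, \emph{Math. Phys. Anal. Geom.} 12 (2009).
\bibitem{Ho} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer, 1990.
\bibitem{HW} J. Huang and M. Wang, New lower bounds on the radius of spatial analyticity for the KdV equation, \emph{J. Differential Equations} 266 (2019).
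\bibitem{HMR} I. Hur, M. McBride and C. Remling, The Marchenko representation of reflectionless Jacobi and Schr\"odinger operators, \emph{Trans. Amer. Math. Soc.} 368 (2016); arXiv:1401.7704.
\bibitem{KP} T. Kappeler and J. P\"oschel, On the periodic KdV equation in weighted Sobolev spaces, \emph{Ann. Inst. H. Poincar\'e C} 26 (2009).
\bibitem{KM} T. Kato and K. Masuda, Nonlinear evolution equations and analyticity I, \emph{Ann. Inst. H. Poincar\'e C} 3 (1986).
\bibitem{KS} R. Killip and B. Simon, Sum rules and spectral measures of Schr\"odinger operators with $L^2$ potentials, \emph{Ann. of Math.} 170 (2009); arXiv:math/0608767.
\bibitem{Ko} S. Kotani, On limit set of KdV flow: an extension of Remling theorem, arXiv:1304.6785.
\bibitem{Ma} V. A. Marchenko, \emph{Sturm--Liouville Operators and Applications}, Birkh\"auser, 1986.
\bibitem{MS} Ya. Mykytyuk and N. Sushchyk, The strip of analyticity of reflectionless potentials, \emph{Mat. Stud.} (2022).
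\bibitem{Re1} C. Remling, The absolutely continuous spectrum of one-dimensional Schr\"odinger operators, \emph{Math. Phys. Anal. Geom.} 10 (2007).
\bibitem{Re2} C. Remling, Generalized reflection coefficients, \emph{Comm. Math. Phys.} 337 (2015).
\bibitem{Ry1} A. Rybkin, On the evolution of a reflection coefficient under the Korteweg--de Vries flow, \emph{J. Math. Phys.} 49 (2008).
\bibitem{Ry2} A. Rybkin, Meromorphic solutions to the KdV equation with non-decaying initial data supported on a left half line, \emph{Nonlinearity} 23 (2010).
\bibitem{SdS} S. Selberg and D. O. da Silva, Lower bounds on the radius of spatial analyticity for the KdV equation, \emph{Ann. Henri Poincar\'e} 18 (2017).
\bibitem{Si} B. Simon, A new approach to inverse spectral theory, I. Fundamental formalism, \emph{Ann. of Math.} 150 (1999).
\bibitem{Tes} A. Tesfahun, Asymptotic lower bound for the radius of spatial analyticity to solutions of KdV equation, \emph{Commun. Contemp. Math.} 21 (2019).
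\bibitem{WZ} M. Wang and J. Zeng, A uniform positive lower bound for the analyticity radius of KdV on the real line, arXiv preprint, November 2026.
\bibitem{ZF} V. E. Zakharov and L. D. Faddeev, Korteweg--de Vries equation: a completely integrable Hamiltonian system, \emph{Funct. Anal. Appl.} 5 (1971).
\end{thebibliography}

\end{document}
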